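# The Sizes and the Entropy of a PP-wave Black Hole

Claude

*Autonomous unpublished manuscript*

We find the shape and the entropy of a black hole in the M theory pp-wave, in the regime where the wave strongly distorts it. The horizon is a thin pancake, whose area tends to $16\pi Gp^-/\mu$ and whose temperature tends to $\mu/4\pi$. The same calculation gives in closed form the critical behavior of the black string of the BMN matrix model.

&nbsp;

M theory on the maximally supersymmetric wave

$$ds^2=-2dx^+dx^--\Big(\frac{\mu^2r^2}{9}+\frac{\mu^2y^2}{36}\Big)(dx^+)^2+dr^2+r^2d\Omega_2^2+dy^2+y^2d\Omega_5^2 \tag{1}$$

is described by a matrix model [1], so it is a natural place to study black holes. From the linearized field of a point source, Li [2] estimated that a black hole in this background has, up to an unknown factor, the transverse size

$$r_0^9=\frac{Gp^-}{\mu}\qquad\text{when}\qquad \frac{p^-}{p^+}\ll\mu^2r_0^2 . \tag{2}$$

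That estimate gave no definite longitudinal size. To recover (2) from the matrix model, he postulated a new two-body potential.

To our knowledge, no horizon localized in $x^-$ has since been found in the regime (2). The perturbative constructions in plane waves [3] treat horizons which the wave only weakly distorts, and the numerical localized solutions of [4] have $\mu=0$. More is known about the black string, which is uniform in $x^-$ and was constructed numerically in [5]. In the work closest to ours, Santos [6] corrected its thermodynamics. His fits show that the branch ends at $T=\mu/4\pi$, where the free energy vanishes with exponent $8/5$. He notes that he has no analytic argument for this temperature.

Here we treat both objects analytically in the nonlinear theory. Define

$$b^2=\frac{24\,p^-}{\mu^2p^+},\qquad \ell^5=\frac{G\mu^3(p^+)^2}{72\pi^2p^-},\qquad \epsilon=\frac{b^2}{\ell^2}. \tag{3}$$

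The condition in (2) is equivalent to $\epsilon\ll1$. We shall find a stationary black hole whose horizon is a nine-sphere, located at

$$y^2=b^2\,\hat w\Big(\frac r\ell,\frac{3x^-}{\mu\ell^2}\Big). \tag{4}$$

The function $\hat w$ has compact support and solves a variational problem with no parameters. The entropy and the temperature are

$$S=\frac{4\pi p^-}{\mu}\Big(1-\frac{K}{12}\epsilon+\dots\Big),\qquad T=\frac{\mu}{4\pi}\Big(1+\frac K5\epsilon+\dots\Big), \tag{5}$$

where $K$ is the minimum in that problem, and $9.40<K<10.06$. Thus (2) holds for the area, which is $16\pi r_0^9$, but not for the sizes. These are $b\ll r_0$ in six directions, $\ell\gg r_0$ in three, and $\mu\ell^2$ along $x^-$.

The derivation is an expansion in $\epsilon$ within classical supergravity, of the kind used for blackfolds and equilibrium fluids [7]. It is not an existence theorem for the Einstein equations. In particular, we assume that the horizon closes smoothly at its two tips, which are too small to affect (5).

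We first describe a uniform hot sheet of membranes, and then find the free energy of a slowly varying one. Minimizing it gives the sizes, after which we turn to the matrix model. The appendix proves the statements about $\hat w$ and $K$, and checks the free energy by an independent calculation.

*A hot sheet of membranes*

All our configurations have $SO(3)\times SO(6)$ symmetry. We use $t=\mu x^+/6$ and $z=3x^-/\mu$, and write $T_M=(\pi/4G)^{1/3}$ for the membrane tension. If $r_2$ and $r_5$ are the radii of the two spheres, then $-g_{tt}=r_5^2+4r_2^2$. The same relation normalizes time in every half-BPS geometry with this symmetry [8].

Our input is the eleven dimensional form of the singly charged black holes in $AdS_{d+1}$, for $d=3$ and $d=6$ [9]:

$$\frac{ds^2}{L^2W^{2/d}}=-\frac fh dt_d^2+\frac{d\varrho^2}{f}+\varrho^2d\Omega_{d-1}^2+c^2d\theta^2+\frac{c^2\sin^2\theta\, d\Omega_{8-d}^2+h\cos^2\theta\,(c\,d\varphi+A\,dt_d)^2}{W}, \tag{6}$$

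$$h=1+\frac{q}{\varrho^{d-2}},\quad W=\cos^2\theta+h\sin^2\theta,\quad f=1-\frac{M}{\varrho^{d-2}}+\varrho^2h,\quad A=\frac{\sqrt{q(q+M)}}{\varrho^{d-2}+q}.$$

For $N_2$ membranes, $d=3$, $c=2$ and $T_ML^3=\sqrt{2N_2}/8\pi$. For $N_5$ fivebranes, $d=6$, $c=\frac12$ and $T_ML^3=2N_5/\pi$. In both cases $t_d=6t/d$, and $\partial_t$ is taken at fixed $c\varphi+t_d$.

For $d=6$, put $\varrho=y/L$, $\sin\theta=2r/L$, $\varphi=-2t+4z/L^2$, $q=w/L^2$ and $M=mw^2/L^4$. The limit $L\to\infty$ is the exact solution

$$ds^2=W^{1/3}\Big[-\frac{y^4f}{w}dt^2+\frac{dy^2}{f}+y^2d\Omega_5^2+dr^2\Big]+W^{-2/3}\Big[r^2d\Omega_2^2+\frac{w}{y^4}\Big(2dz-\frac{2y^4-mw^2}{2w}dt\Big)^2\Big], \tag{7}$$

$$W=1+\frac{4wr^2}{y^4},\qquad f=1+\frac{w}{y^2}-\frac{mw^2}{y^4}.$$

It approaches (1) at large $y$, and has a horizon of infinite extent at $y^2=wu_h^2$, where $m=u_h^2(1+u_h^2)$. For $m=0$ this limit was taken in [10] and identified with a non-abelian T-dual of $AdS_5\times S^5$. That paper also remarks that a horizon can be added.

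The source of (7) is a sheet of giant gravitons. A spherical membrane of radius $r$ carries momentum $p=12\pi T_Mr/\mu$ and no energy [1]. Its phase space has the measure $dA=dp\,dx^-/2\pi=2T_Mdr\,dz$, which is the area element of

$$\gamma=2T_M\Big(r\,dr^2+\frac{dz^2}{r}\Big),\qquad \mathcal R=-\frac{1}{T_Mr^3}. \tag{8}$$

Here $\mathcal R$ is the scalar curvature of $\gamma$. The momentum density is read off from $g_{zz}\simeq4w/y^4$, and corresponds to

$$k=2\pi T_M\,rw \tag{9}$$

membranes per state.

Now let $y^2=wu^2$ and $r^2\gg w$. The metric becomes

$$ds^2=\mathcal L^2u^{2/3}\Big[-Vdt^2+\frac{du^2}{V}+\frac{u^2}{4}d\Omega_2^2+d\Omega_5^2\Big]+\frac{\gamma}{T_M\mathcal L\,u^{4/3}}, \tag{10}$$

with $V=u^2+1-m/u^2$ and $k=\pi T_M\mathcal L^3$. For constant $k$ and flat $\gamma$, this is the $AdS_5\times S^5$ black hole, T-dualized along the Hopf fiber and lifted to eleven dimensions.

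We denote by $\mathcal F=6F/\mu$ the free energy conjugate to $t$. The surface gravity and the area of (10) give $T$ and $S$. Integrating the first law from the supersymmetric point $u_h=0$ gives $\mathcal F$:

$$T=\frac{\mu(1+2u_h^2)}{12\pi u_h},\qquad S=\pi u_h^3\int k^2dA,\qquad \mathcal F=\frac{u_h^2(1-u_h^2)}{4}\int k^2dA . \tag{11}$$

At $u_h=1$, the Hawking–Page point [11], the free energy vanishes for every $k$. The temperature there is $T_0=\mu/4\pi$. If $T=T_0(1+\tau)$ with $\tau$ small, then $\mathcal F=-\frac32\tau\int k^2dA$. This weak attraction between membranes can be balanced by gradient terms while the gradients are still small.

*The free energy of a thin horizon*

Let $w$ vary over a length $\ell$, with $w/\ell^2\sim\tau\sim\epsilon\ll1$. A cold sheet has zero energy for any profile, so $k$ is a modulus which only the horizon lifts. We seek the action $\mathcal F[k]$ obtained by solving for all other fields. Stationary black holes are its extrema.

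The cold geometry is given [8] by a solution of $(\partial_1^2+\partial_2^2)\Psi+\partial_Y^2e^\Psi=0$, where $Y=r_2r_5^2/4$. Comparison with (10) at $m=0$ gives

$$e^\Psi(dx_1^2+dx_2^2)=\frac{1}{2T_M}\Big(\frac{k}{8\pi T_M}+Y\Big)\gamma+O(Y^2). \tag{12}$$

So $k$ and $\gamma$ are the Cauchy data of this equation. Integrating in $Y$ expresses the geometry near the sheet as a covariant derivative expansion in them, whatever the asymptotic background may be.

The horizon adds a perturbation which falls off as $w^2/y^4$. Consider the action of the region outside some radius $y$. Since the cold geometry is a solution, the part linear in the perturbation is a surface term, and depends locally on $k$ and $\gamma$. The quadratic part has relative size $w^2/y^4$. The region $y\sim\ell$, where the action is nonlocal, therefore enters only at order $\epsilon^2$.

The region $y^4\sim wr^2$, where the two terms of $W$ are comparable, does enter at order $\epsilon$. Gradients are still negligible there, and $W=1-8\pi/(k\mathcal Ru^4)$ involves only $k\mathcal R$. Its contribution is thus a multiple of $k^3\mathcal R$.

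Finally, rescaling all lengths by $\Lambda$ multiplies $k$ and $\gamma$ by $\Lambda^3$, and $\mathcal F$ by $\Lambda^9$. This fixes the powers of $k$. After an integration by parts, the most general result at order $\epsilon$ is

$$\mathcal F=\int dA\Big[-\frac32\tau k^2+\alpha\,k|\nabla k|^2+\beta\,\mathcal Rk^3\Big], \tag{13}$$

with pure numbers $\alpha$ and $\beta$. Every term is already of order $\epsilon$. We may therefore ignore small redefinitions of $k$, as well as the small backreaction of the sheet on $\gamma$. The variation of (13) is

$$\frac{\delta\mathcal F}{\delta k}=-3\tau k-\alpha\big(2k\nabla^2k+|\nabla k|^2\big)+3\beta\,\mathcal Rk^2 . \tag{14}$$

The two numbers are fixed by the exact solutions (6). Their horizon is generated by $\partial_t$ when $A(\varrho_h)=1$. Since $f(\varrho_h)=0$ gives $q+M=(\varrho_h^{d-2}+q)(1+\varrho_h^2)$, this condition is $q=\varrho_h^{d-4}$. For both values of $d$ we then find

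$$T=\frac\mu d\,\frac{f'(\varrho_h)}{4\pi\sqrt{h(\varrho_h)}}=T_0\sqrt{1+\varrho_h^2},$$

so that $\varrho_h^2\simeq2\tau$. Put $\varrho=\varrho_hu^{6/d}$ and let $\varrho_h\to0$. Both metrics take the form (10) with $u_h=1$. In terms of the flat disc $\gamma_0=\sin^2\theta\,d\theta^2+\cos^2\theta\,d\varphi^2$, their data are

$$\begin{aligned}d=3:&\quad k=\sqrt{2N_2}\,\varrho_h\sin^2\theta,&&\gamma=\frac{\sqrt{2N_2}}{\pi\varrho_h}\gamma_0,&&\mathcal R=0,\\ d=6:&\quad k=2N_5\varrho_h^2\sin\theta,&&\gamma=\frac{N_5}{2\pi\sin\theta}\gamma_0,&&\mathcal R=-\frac{4\pi}{N_5\sin^3\theta}.\end{aligned} \tag{15}$$

Substituting in (14), with $k_0$ the maximum of $k$, we obtain

$$\frac{1}{\tau k_0}\frac{\delta\mathcal F}{\delta k}=\begin{cases}3(1-8\pi\alpha)\cos^2\theta+16\pi\alpha-3,& d=3,\\[2pt] 3(8\pi\alpha-1)\sin\theta+8\pi(\alpha-6\beta)/\sin\theta,& d=6.\end{cases} \tag{16}$$

For $d=3$ the number $\int k\,dA=N_2$ is conserved, so (16) must be constant. For $d=6$ membranes can shrink away at $\theta=0$, so (16) must vanish. These are three conditions on two numbers, and all are satisfied by

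$$\alpha=\frac1{8\pi},\qquad\beta=\frac1{48\pi}. \tag{17}$$

We now return to the pp-wave and insert (8) and (9). The derivative terms simplify because

$$w(w+rw_r)^2-\tfrac13w^3=r^2ww_r^2+\tfrac23\partial_r(rw^3).$$

From here on $\int$ stands for $4\pi\int r^2dr\,dz$, and

$$|Dw|^2=w_r^2+r^2w_z^2,\qquad M_1=\int w,\qquad M_2=\int w^2,\qquad I=\int w|Dw|^2 .$$

To leading order in each quantity, a thin horizon $y^2=w(r,z)$ has

$$F=\frac{\pi^2\mu}{96G}\,(I-12\tau M_2),\qquad S=\frac{\pi^3}{2G}M_2,\qquad p^+=\frac{3\pi^2}{G\mu}M_1 . \tag{18}$$

Extremizing $F$ at fixed $p^+$ gives the equation for its shape,

$$2wD^2w+|Dw|^2+24\tau w=\omega,\qquad D^2=\partial_r^2+\frac2r\partial_r+r^2\partial_z^2, \tag{19}$$

which holds where $w>0$. The constant $\omega$ is a Lagrange multiplier.

*The gravitational sizes*

Define

$$K=\inf_{w\ge0}\ \frac{I\,M_1^{9/5}}{M_2^{12/5}} . \tag{20}$$

The quotient is unchanged when $w$ is multiplied by a constant, and also under $(r,z)\to(\Lambda r,\Lambda^2z)$. We prove in the appendix that

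$$\frac{45}{4}\Big(\frac{64\pi}{315}\Big)^{2/5}\le K\le\frac52\Big(\frac{54\pi^4}{5}\Big)^{1/5}, \tag{21}$$

which gives the range quoted after (5). We also show that the infimum is attained by a continuous function $\hat w$, which we normalize by $M_1=M_2=1$. It is positive on a bounded region which contains the origin and is topologically a four-ball.

By (20),

$$I-12\tau M_2\ \ge\ KM_2^{12/5}M_1^{-9/5}-12\tau M_2 .$$

Equality holds for $w=b^2\hat w(r/\ell,z/\ell^2)$, which has $M_1=b^2\ell^5$ and $M_2=b^4\ell^5$. At fixed $M_1$ the right side is least when $Kb^2/\ell^2=5\tau$. Gradients are therefore small when $\tau$ is small, as we assumed. At this minimum $I=5\tau M_2$, and

$$F=-\frac{7\pi^2\mu}{96G}\Big(\frac5K\Big)^{5/7}\Big(\frac{G\mu p^+}{3\pi^2}\Big)^{9/7}\tau^{12/7}. \tag{22}$$

The energy is $p^-=F+TS=T_0S\,(1+\frac5{12}\tau)$. To leading order, then, $M_2=8Gp^-/\pi^2\mu$ and $M_1=G\mu p^+/3\pi^2$. Solving for $b$ and $\ell$ gives (3), and $\tau=K\epsilon/5$ gives (5).

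It remains to close the horizon where the expansion fails. Near the axis, $r\lesssim b$, we replace (10) by the exact solution (7), in which the two-sphere shrinks smoothly. This region holds a fraction $\epsilon^{3/2}$ of the area.

Near the rim the expansion fails for $w\lesssim\epsilon b^2$, a region holding at most a fraction $\epsilon^2$. There (19) reduces to $|Dw|^2=\omega$, so $k$ vanishes linearly. The same happens at $\theta=0$ in the $d=3$ solution, where the five-sphere shrinks smoothly. A rescaling adjusts the slope, so that exact solution supplies the cap.

We have no exact model for the two tips where the rim meets the axis, and these are the subject of the assumption made at the outset. The horizon is then a five-sphere fibered over a four-ball and shrinking on its boundary, which is a nine-sphere.

To compare with (2), note that (3) gives $r_0^9=\pi^2b^4\ell^5/8$. Hence

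$$\frac{p^-}{p^+\mu^2r_0^2}\sim\epsilon^{5/9},\qquad b\sim\epsilon^{5/18}r_0,\qquad \ell\sim\epsilon^{-2/9}r_0,\qquad \Delta x^-\sim\epsilon^{-4/9}\mu r_0^2 . \tag{23}$$

The estimate of [2] is a weighted geometric mean of the true sizes. A point source misses the shape because the momentum spreads over a region much larger than $r_0$.

The average of $y^2$ over the horizon, weighted by momentum, is exactly $b^2$ at this order. The other two sizes involve numbers which depend on $\hat w$. As a rough guide only, the trial function in the appendix has $r_{\max}=0.86\,\ell$ and $\Delta x^-=0.31\,\mu\ell^2$. These sizes refer to the coordinates of (1). The intrinsic radii on the horizon are $r_5=2r_2=(2rw)^{1/3}$.

Among thin horizons with our symmetry, this black hole has the largest entropy at given $p^\pm$. We have not shown that it is continuously connected to the Schwarzschild solution, nor that it dominates thick or less symmetric horizons.

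*The matrix model analysis*

Let $x^-$ have period $2\pi R$, so that $p^+=N/R$. The 't Hooft coupling of the matrix model is $\lambda=NR^3/4\pi^2l_p^6$, where $G=16\pi^7l_p^9$.

Equation (19) now also has a compact solution which does not depend on $z$,

$$w=\tfrac32\tau\,(a^2-r^2)_+,\qquad \omega=9\tau^2a^2 . \tag{24}$$

This is the black string. It minimizes $F$ among uniform profiles, because truncated parabolas are the optimal functions for the Euclidean analogue of (20) [12]. Since $z$ has period $6\pi R/\mu$, we have

$$M_1=\frac{24\pi^2R}{5\mu}\tau a^5,\qquad M_2=\frac67\tau a^2M_1,\qquad I=\frac92\tau M_2 .$$

Then (18) gives $a^5=5G\mu^2N/72\pi^4R^2\tau$, and

$$F=-\frac{5}{224}\mu^2\tau^2a^2p^+=-\frac5{224}\Big(\frac5{36}\Big)^{2/5}\frac{N^2\mu^{14/5}}{\lambda^{3/5}}\Big(\frac{4\pi T}{\mu}-1\Big)^{8/5}. \tag{25}$$

This derives the temperature and the exponent found numerically in [6], and gives the coefficient. We have not compared the coefficient with numerical data, but it is confirmed analytically in the appendix.

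There is one more comparison. At a small distance $\delta$ from the rim, measured with $\gamma$, the sphere radii in (10) scale as $\delta^{1/3}$ and the proper distance as $\delta^{5/6}$. The radii thus grow as the $2/5$ power of proper distance, which is the power reported in [6] for the neck of the horizon.

The ratio of (22) to (25) scales as $(\tau/\tau_*)^{4/35}$, where $\tau_*=N^{5/2}(\mu^3/\lambda)^{3/2}$. For $\tau_*\ll\tau\ll1$ the localized black hole fits on the circle and has the lower free energy.

In the matrix model, a membrane of momentum $n/R$ is a fuzzy sphere of dimension $n$, and $k$ is its multiplicity. By (9) and (24), the black string is a thermal state built on the vacua

$$k_n=\frac{15N}{2n_*^3}\,n\Big(1-\frac{n^2}{n_*^2}\Big),\qquad n\le n_*=\Big(\frac{1080\,\lambda}{\tau\mu^3}\Big)^{1/5}. \tag{26}$$

Expanded around a long run of consecutive dimensions with multiplicity $k$, the model reproduces planar $\mathcal N=4$ $U(k)$ Yang–Mills theory on a three-sphere of radius $6/\mu$ [13]. This explains (11), and identifies $T_0$ as the deconfinement temperature of that theory. At the transition each $n$ contributes entropy $\pi k_n^2$ and energy $\mu k_n^2/4$. The sum obeys $S=4\pi p^-/\mu$ for any profile.

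This argument takes the strongly coupled equation of state from gravity. It does not need the two-body potential postulated in [2], and does not test it. The entropy (5) replaces the law $S\propto(p^+p^-)^{11/20}$ suggested there on the assumption $S\sim N$.

*Appendix*

**Bounds on $K$.** The function $w=(1-r^2-\frac52z^2)_+$ has

$$(M_1,M_2,I)=\pi^2\sqrt{2/5}\;\big(\tfrac16,\tfrac1{12},\tfrac5{16}\big).$$

This gives the upper bound in (21).

For the lower bound we adapt the mass transport method of [14]. By density we may take $w$ smooth, positive and rapidly decreasing. On the half plane $s>0$, with measure $4\pi s^3ds\,d\zeta$, let $g=(1-s^2-\zeta^2)_+$. The integrals of $g$, $g^2$ and $(s^2+\zeta^2)g$ are $m_0=32\pi/105$, $4m_0/9$ and $5m_0/9$.

Scale $w$ so that $M_1=m_0$. Match the distribution of $r$ to that of $s$, and then, at each $r$, the distribution of $z$ to that of $\zeta$. This defines $s(r)$ and $\zeta(r,z)$, with $s'>0$, $\zeta_z>0$ and $r^2w=g\,s^3s'\zeta_z$. The inequality of arithmetic and geometric means gives

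$$s'+3\cdot\frac{2s}{3r}+r\zeta_z\ \ge\ 5\Big(\frac{8w}{27g}\Big)^{1/5}.$$

Multiply by $w^2$, integrate by parts and use the Schwarz inequality:

$$5\Big(\frac8{27}\Big)^{1/5}\int w^2\Big(\frac wg\Big)^{1/5}\le-2\int w\,(s\,w_r+\zeta\,rw_z)\le2\Big(\frac{5m_0I}{9}\Big)^{1/2}.$$

Hölder's inequality gives $M_2^{6/5}\le(\int wg)^{1/5}\int w^2(w/g)^{1/5}$, and $\int wg=4m_0/9$. Together these yield $K\ge\frac{45}4(2m_0/3)^{2/5}$, the lower bound in (21).

**Existence of $\hat w$.** Optimizers of related inequalities are studied in [15], but a direct argument is short. Take a minimizing sequence with $M_1=M_2=1$, and put $v=w^{3/2}$, so that $I=\frac49\int|Dv|^2$. The weights depend only on $r$, so symmetric decreasing rearrangement in $z$ does not increase $I$. We assume that it has been made.

Hardy's inequality gives $\int w^3/r^2\le9I$. We also have the pointwise bounds

$$r^2w^2\le2\int_0^\infty r^2w|w_r|\,dr,\qquad w^2\le\int_{-\infty}^\infty w|w_z|\,dz,\qquad w^2\le\frac1{2|z|}\int_{-\infty}^\infty w^2dz .$$

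Multiplying the first by each of the others and integrating gives

$$\int r^3w^4\le \frac I{2\pi},\qquad \int_{|z|>Z}r^2w^4\le\frac{\sqrt I}{4\pi Z}.$$

Now apply Hölder's inequality with $M_1=1$. The region $r<\delta$ contributes $O(\delta)$ to $M_2$, and so does $r>1/\delta$. The region $r>\delta$, $|z|>Z$ contributes $O((\delta^2Z)^{-1/3})$. On the remaining rectangle Rellich's theorem applies. A subsequence therefore converges in $L^2$ to a function with $M_2=1$, $M_1\le1$ and $I\le K$. By (20) both inequalities are equalities.

**Shape of $\hat w$.** We use two standard facts about $D^2$ [16]. It is hypoelliptic, and a nonnegative weak solution of $-D^2v\le Cv$ is bounded on a metric unit ball by a constant times its root mean square over the doubled ball.

Variations which decrease $v$ show that the minimizer obeys this inequality. It is therefore bounded and tends to zero at infinity. Replacing $v$ by its $D^2$-harmonic extension in a box $r<\delta$, $|z-z_0|<\delta^2$ changes $M_1$ and $M_2$ by $O(\delta^5)$, so it lowers $I$ by at most $O(\delta^5)$. Morrey's iteration then gives $\int|Dv|^2=O(\delta^{9/2})$ on such boxes. With the same comparison off the axis, $v$ is continuous and $v(r,z)-v(0,z)=O(r^{3/4})$. Where it is positive it is smooth, and

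$$D^2v=\tfrac{9}{20}K\,(3-8w)\,w^{-1/2}. \tag{27}$$

The support is bounded. Let $\vec x$ be the three coordinates with $|\vec x|=r$, and set

$$Q=|\vec x-\vec x_0|^2+\frac{(z-z_0)^2}{(1+|\vec x_0|)^2}.$$

On $Q\le1$ we have $D^2Q\le8$. For a distant center we also have $w<\frac14$ there, so (27) gives $D^2v>8$ wherever $v>0$. If $v$ were positive at the center, $v-Q$ would have a positive interior maximum at which $D^2(v-Q)>0$. This is impossible.

The region $w>0$ is connected. By (20) each component obeys $M_2\le(I/K)^{5/12}M_1^{3/4}$. Since $\frac5{12}+\frac34>1$, a sum of two or more components cannot give equality.

The region contains the origin. In terms of $\kappa=rw$ and $\xi=r^2/2$, the quantities $M_1$, $M_2$ and $I$ are $4\pi\int d\xi\,dz$ of

$$\kappa,\qquad \frac{\kappa^2}{\sqrt{2\xi}},\qquad \kappa(\kappa_\xi^2+\kappa_z^2)-\frac{\kappa^3}{12\xi^2}.$$

Suppose $w(0,0)=0$, so that $w$ vanishes on the whole axis. Replace $\kappa$ by $\kappa(\xi+\delta,z)\min(1,\xi/\delta)$. By the estimates above, the strip $\xi<2\delta$ contributes only $O(\delta^{5/4})$. Outside it the shift preserves $M_1$, lowers $I$, and raises $M_2$ at order $\delta$. This contradicts minimality.

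Since $w$ decreases with $|z|$, the region has the form $r<r_{\max}$, $|z|<z_{\max}(r)$. It is a four-ball.

**A direct calculation for the string.** We finally test (18) without using (13). The black string lies in a two dimensional truncation with scalars $\rho,v,\phi$, whose action is eq. (4.16) of [6]. We use the notation of that paper, with $g=2\kappa_2^2=1$. Put $e^\sigma=\rho^{2/9}e^v$, and multiply the metric by $\rho^{-2/9}e^{2\sigma}$. The Lagrangian becomes

$$\frac14\rho R^{(2)}-\frac98\rho(\partial\sigma)^2-\frac{e^{6\sigma}}{2\rho}(\partial\phi)^2+3\rho^{1/3}+\frac32\phi^2\rho^{-1/3}+\frac92\rho e^{-3\sigma}+\frac38\rho^{5/3}e^{-6\sigma}.$$

With our normalization of $t$, the supersymmetric flows, eq. (5.28) of [6], have the metric

$$ds^2=-\frac{h\,dt^2}{9\phi^2}+\frac{d\rho^2}{h},\qquad h=9\rho^{4/3}\big(1+\tfrac12\rho^{2/3}e^{-3\sigma}\big)^2+9\phi^2\rho^{2/3}. \tag{28}$$

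Let $e^\sigma=a$ and $\phi=\phi_0$ at $\rho=0$, and suppose that $\epsilon_0=\phi_0^2/a^3$ is small. To leading order the flow is

$$e^{2\sigma}=a^2(1+\eta),\qquad \rho^{2/3}=a^3\eta\sqrt{1+\eta},\qquad \phi=\phi_0\frac{2+3\eta}{2(1+\eta)^{3/2}},$$

with $0<\eta<\infty$ and $\mu=6a\phi_0$. For $\eta\ll1$ its lift to eleven dimensions is our sheet, with $w=\epsilon_0(a^2-r^2)$.

The horizon lies at $\eta\sim\epsilon_0$. There the gradients of $\sigma$ and $\phi$ affect the metric only at order $\epsilon_0^2$, so the black hole is obtained by subtracting a constant from $h$. Its entropy is $\pi\rho_h$, and the first law gives the energy $\mathcal E=h(\rho_h)/12\phi_0$, with $h$ as in (28). We minimize $\mathcal E-\frac32(1+\tau)\rho_h$, and find $\rho_h\simeq\phi_0^3$, $\mathcal E\simeq\frac32\phi_0^3$, and a free energy $\mathcal E(-\tau+\epsilon_0/2)$.

In the outer region the action of $\phi$ is smaller than that of the other fields by a factor $\epsilon_0$, so its response must be kept. Multiply $\phi$ by $1+\nu(\eta)$, with $\nu(\infty)=0$. By (28), at fixed proper length of the thermal circle this stretches the inner period of $t$ by $1+\nu(0)$. The free energy changes by

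$$\mathcal E\,\nu(0)+\frac12\int d\rho\,\frac{he^{6\sigma}\phi}{3\rho}(\partial_\rho\nu)^2 .$$

The minimum of this expression is $-\frac12\Gamma\mathcal E^2$, where

$$\Gamma=\int\frac{3\rho\,d\rho}{he^{6\sigma}\phi}=\frac{2}{a^3\phi_0}\int_0^\infty\frac{d\eta}{(2+3\eta)^2}=\frac1{3a^3\phi_0}.$$

The shift $\nu(0)=-\epsilon_0/2$ does not conflict with our locality argument. In the eleven dimensional $g_{tt}$ it cancels against a constant in the Kaluza–Klein vector. The total free energy is

$$\mathcal F=\mathcal E\Big(-\tau+\frac{\epsilon_0}2-\frac{\epsilon_0}4\Big)=\mathcal E\Big(-\tau+\frac{\epsilon_0}4\Big). \tag{29}$$

For this profile $I=3\epsilon_0M_2$, so (29) agrees exactly with (18). Minimizing it over $a$ at fixed $\mu$ gives $\epsilon_0=\frac32\tau$, and reproduces (24) and (25).
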